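\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cf}{\mathbf{1}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\fraksl}{\mathfrak{sl}}
\newcommand{\Pyr}{\mathsf{Pyr}}
\newcommand{\ket}[1]{\vert #1\rangle}

\title{The Fock space of the circle quantum group via Maya diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

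\begin{document}

\begin{abstract}
Sala and Schiffmann used Hall algebras of continuum quivers to construct an action of the circle quantum group $\bfU_v(\fraksl(S^1))$ on a Fock space spanned by real pyramids. We give a short elementary proof of their theorem, and correct a scalar factor in its formulas. The generators are written in terms of creation and annihilation operators on Maya diagrams, and the relations are deduced from three exchange rules between these operators. We also prove that the vacuum generates a proper irreducible submodule, and recover the Fock space of the line quantum group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The \emph{circle quantum group} $\bfU_v(\fraksl(S^1))$ of \cite{SS17} is a continuum version of $\bfU_v(\widehat{\fraksl}(n))$. It has generators $E_J,F_J,K_J$ attached to the arcs $J$ of $S^1=\R/\Z$, and it has no simple roots. In \cite{SS19}, Sala and Schiffmann let it act on a Fock space $\calF_\R$ whose basis is indexed by certain step functions, called \emph{pyramids}. The purpose of this paper is to prove their theorem by elementary means.

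The model is the action of $\bfU_v(\widehat{\fraksl}(n))$ on the span of partitions, found by Hayashi \cite{Ha} and described by Misra and Miwa \cite{MM} in terms of adding and removing boxes. Varagnolo and Vasserot \cite{VV} obtained it from the action of $\bfU_v(\fraksl(\infty))$ through a ``folding'' homomorphism between Hall algebras. In the continuum, $F_J$ cuts the arc $J$ into pieces, lifts each piece to $\R$, and adds the lifts to the pyramid.

\subsection{Main results}

Let $\K\subseteq\R$ be stable under integer translations, with $\Z\subsetneq\K$, and put $S^1_\K=\K/\Z$. The main cases are $\K=\R$, $\Q$ and $\frac1n\Z$. We prove the following result of \cite[Theorem~6.1 and Section~1.1]{SS19}.

\begin{theorem*}[cf.\ Theorem~\ref{thm:circle} and Proposition~\ref{prop:vacuum}]
Formulas \eqref{eq:E}--\eqref{eq:K} define an action of $\bfU_v(\fraksl(S^1_\K))$ on $\calF_\K$. The vacuum $\ket0$ generates an irreducible highest weight module, which is strictly contained in $\calF_\K$.
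\end{theorem*}

The scalar prefactors in \eqref{eq:E} and \eqref{eq:F} differ from those printed in \cite{SS19}. The printed ones violate the relation for $[E_J,F_J]$, and Remark~\ref{rem:normalization} explains why the correction is forced. The other main result of \cite{SS19} follows by restriction to a small arc.

\begin{theorem*}[cf.\ Theorem~\ref{thm:line}]
For $\K\in\{\Z,\Q,\R\}$, the space $\calF_\K$ is an irreducible highest weight module over the line quantum group $\bfU_v(\fraksl(\K))$.
\end{theorem*}

The idea of the proof is as follows. A pyramid is a configuration of particles on $\K$, and the configuration splits along the fibres of $\K\to S^1_\K$. Each term of $E_J$ or $F_J$ is a product of operators acting in single fibres. Two adjacent arcs therefore interact only in the fibre over their common endpoint. There, one $v$-commutator has three possible values: it kills a pair of pieces, glues them, or leaves them apart (Lemma~\ref{lem:exchange}). This is the join relation, and it accounts for the whole sum over ways of cutting $J$. The relation for $[E_J,F_J]$ reduces to a telescoping sum, and the relations for nested arcs then hold automatically.

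\subsection{Relation with earlier work}

The proof in \cite{SS19}, which is the only one we know of, first constructs the action of the line quantum group. It then identifies the halves of both quantum groups with (spherical) Hall algebras of continuum quivers, extends \cite[Proposition~6.1]{VV} to these quivers, and computes the folding of the generators. The mixed relations are checked separately. We use no Hall algebras, and we assume neither the line case nor the theorem of Hayashi and Misra--Miwa. The only result we quote is the classification of finite-dimensional $\bfU_v(\fraksl(2))$-modules.

Several ingredients are borrowed. The definitions, the shape of the formulas and the restriction to finitely many points of the circle come from \cite{SS19}. Our local operators are variants of Hayashi's $q$-Clifford generators \cite{Ha}; similar operators are used in quantum skew Howe duality \cite{Ab}. The telescoping sum is the usual computation in a tensor product of $\bfU_v(\fraksl(2))$-modules. Proposition~\ref{prop:nest} adapts the observation of Kashiwara, Miwa, Petersen and Yung that integrability implies the Serre relations \cite[Appendix~B]{KMPY}. Irreducibility is proved by the standard argument with a contravariant form. What we add is the fibrewise factorization of the operators attached to arbitrary arcs, which replaces the folding homomorphism.

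\subsection{Outline}

Section~\ref{s:pyramids} translates pyramids into Maya diagrams. Section~\ref{s:group} recalls the circle quantum group and shows that some of its relations need not be checked. The theorem for the circle is proved in Section~\ref{s:circle}, and the one for the line in Section~\ref{s:line}.

\subsection*{Notation and convention}

We work over the field $\Q(v^{1/2})$. All matrix coefficients of the generators lie in $\Z[v^{\pm1/2}]$, so the actions are defined over that ring. For invertible $K$ we put $\{K\}=(K-K^{-1})/(v-v^{-1})$. The projection $\R\to S^1$ is denoted by $\pi$, and $x\equiv y$ means $\pi(x)=\pi(y)$.

\section{Pyramids and Maya diagrams}\label{s:pyramids}

In this section $\K$ is any subset of $\R$ containing $0$.

\subsection{Pyramids}

A \emph{step function} on $\R$ or $S^1$ is an integer-valued, right-continuous function with bounded support and finitely many discontinuities. Write $f_-(x)$ for the left limit of $f$ at $x$, and $\partial f=f_--f$. Set
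\[
\langle f,g\rangle=\sum_x f_-(x)\,\partial g(x),\qquad
(f,g)=\langle f,g\rangle+\langle g,f\rangle=\sum_x\partial f(x)\,\partial g(x).
\]
The last equality holds because $\sum_x\partial(fg)(x)=0$. A \emph{$\K$-interval} is a set $I=[x,y[$ with $x<y$ in $\K$. Its characteristic function satisfies $\partial\cf_I=\delta_y-\delta_x$.

\begin{definition}
A \emph{$\K$-pyramid} is a step function $p\colon\R\to\N$ whose discontinuities lie in $\K$, which jumps by $+1$ at each discontinuity $x\le0$ and by $-1$ at each discontinuity $x>0$. Its \emph{size} is $\int p$. The \emph{Fock space} $\calF_\K$ has a basis $\ket p$ indexed by the set $\Pyr(\K)$ of $\K$-pyramids.

A $\K$-interval $I$ is \emph{addable} to $p$ if $p+\cf_I$ is a pyramid, and \emph{removable} from $p$ if $p-\cf_I$ is a pyramid.
\end{definition}

\subsection{Maya diagrams}

Let $m_0\colon\K\to\{0,1\}$ be the characteristic function of $\{x\le0\}$. A \emph{Maya diagram} is a function $m\colon\K\to\{0,1\}$ equal to $m_0$ outside a finite set. We say that $x$ is a \emph{particle} if $m(x)=1$ and a \emph{hole} if $m(x)=0$.

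A step function $p$ with discontinuities in $\K$ is determined by
\[
m_p=m_0+\partial p .
\]
It is a pyramid if and only if $m_p$ is a Maya diagram: this restates the condition on the jumps, and $p\ge0$ follows because the support is bounded. Adding $\cf_{[x,y[}$ to $p$ adds $\delta_y-\delta_x$ to $m_p$. Hence $I=[x,y[$ is addable exactly when $x$ is a particle and $y$ a hole, and removable exactly when $x$ is a hole and $y$ a particle. Thus
\begin{equation}\label{eq:n}
n_I(p)\coloneqq m_p(x)-m_p(y)=\cf_I(0)-(\cf_I,p)
\end{equation}
is $1$ if $I$ is addable, $-1$ if $I$ is removable, and $0$ otherwise. We also note that
\begin{equation}\label{eq:euler}
\langle\cf_I,p\rangle=p(x)-p(y)=\sum_{t\in\K,\ x<t\le y}\big(m_p(t)-m_0(t)\big).
\end{equation}

\section{The circle quantum group}\label{s:group}

In this section and the next, $\K$ is stable under integer translations and $\Z\subsetneq\K$.

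\subsection{The algebra $\bfU_v(\fraksl(S^1_\K))$}

A \emph{strict interval} of $S^1_\K$ is the image in $S^1$ of a $\K$-interval of length less than $1$, called a \emph{lift} of it. An \emph{interval} is a strict interval or the whole circle. We write $J_1\to J_2$ if $J_1,J_2$ are disjoint strict intervals and $J_2$ begins where $J_1$ ends.

\begin{definition}[{\cite{SS17}, \cite[Definition~5.3]{SS19}}]\label{def:U}
The algebra $\bfU_v(\fraksl(S^1_\K))$ has generators $E_J,F_J$ for strict intervals $J$, and $K_I^{\pm1}$ for all intervals $I$. They satisfy the \emph{Drinfeld--Jimbo relations}
\begin{gather}
[K_I,K_{I'}]=0,\qquad K_IE_JK_I^{-1}=v^{(\cf_I,\cf_J)}E_J,\qquad K_IF_JK_I^{-1}=v^{-(\cf_I,\cf_J)}F_J,\tag{R1}\\
[E_{J_1},F_{J_2}]=0\quad\text{if }J_1\cap J_2=\emptyset,\tag{R2}\\
[E_J,F_J]=\{K_J\};\tag{R3}
\end{gather}
the \emph{join relations}, for $J_1\to J_2$ and $J=J_1\cup J_2$,
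\begin{gather}
K_J=K_{J_1}K_{J_2},\tag{R4}\\
\begin{aligned}
E_J&=v^{1/2}E_{J_1}E_{J_2}-v^{-1/2}E_{J_2}E_{J_1},\\
F_J&=v^{-1/2}F_{J_2}F_{J_1}-v^{1/2}F_{J_1}F_{J_2}
\end{aligned}\qquad\text{if $J$ is strict};\tag{R5}
\end{gather}
and the \emph{nest relations}, for $G=E$ and for $G=F$,
\begin{gather}
[G_{J_1},G_{J_2}]=0\quad\text{if }\overline{J_1}\cap\overline{J_2}=\emptyset,\tag{R6}\\
v^{\langle\cf_I,\cf_J\rangle}G_IG_J=v^{\langle\cf_J,\cf_I\rangle}G_JG_I\quad\text{if }I\subseteq J.\tag{R7}
\end{gather}
\end{definition}

For strict intervals $I\subseteq J$, the number $\langle\cf_I,\cf_J\rangle$ is $1$ if their right endpoints agree and $0$ otherwise. Likewise $\langle\cf_J,\cf_I\rangle$ is $1$ if their left endpoints agree and $0$ otherwise. If $J_1\to J_2$ and $J_1\cup J_2$ is strict, then $(\cf_{J_1},\cf_{J_2})=-1$.

\subsection{Consequences of the join relations}

Let $V$ be a vector space with operators $E_J,F_J,K_I^{\pm1}$ satisfying (R1), (R2) and (R4)--(R6). We shall use the identities
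\begin{equation}\label{eq:brace}
\{K\}-v\{vK\}=-vK,\qquad \{vK\}-v\{K\}=K^{-1}.
\end{equation}

\begin{lemma}\label{lem:join}
Suppose that $J_1\to J_2$, that $J=J_1\cup J_2$ is strict, and that \textup{(R3)} holds for $J_1$ and $J_2$. Then
\begin{equation}\label{eq:EF}
[E_{J_1},F_J]=-v^{1/2}F_{J_2}K_{J_1},\qquad [E_{J_2},F_J]=v^{-1/2}F_{J_1}K_{J_2}^{-1},
\end{equation}
and \textup{(R3)} holds for $J$.
\end{lemma}

\begin{proof}
Write $E_i,F_i,K_i$ for the operators attached to $J_i$. By (R5), (R2) and (R1),
\[
[E_1,F_J]=v^{-1/2}F_2\big(\{K_1\}-v\{vK_1\}\big),\qquad
[E_2,F_J]=v^{-1/2}F_1\big(\{vK_2\}-v\{K_2\}\big),
\]
so \eqref{eq:EF} follows from \eqref{eq:brace}. Expanding $E_J$ by (R5) now gives
\begin{align*}
[E_J,F_J]&=E_1F_1K_2^{-1}-vF_2K_1E_2+E_2F_2K_1-v^{-1}F_1K_2^{-1}E_1\\
&=\{K_1\}K_2^{-1}+\{K_2\}K_1=\{K_1K_2\}.\qedhere
\end{align*}
\end{proof}

We recall the following fact \cite[Chapter~2]{Ja}. A finite-dimensional $\bfU_v(\fraksl(2))$-module on which $K$ is diagonalizable with eigenvalues in $v^\Z$ is a direct sum of modules with a basis $w,Ew,\dots,E^nw$, where $Kw=v^{-n}w$ and $E^{n+1}w=0$. In particular, $E^k$ is injective on the $v^{-k}$-eigenspace of $K$ for $k\ge0$.

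It follows that \emph{an endomorphism $X$ of such a module is zero if $[E,X]=0$ and $KXK^{-1}=v^{-d}X$ for some integer $d>0$}. Indeed, for $w$ as above, $Xw$ lies in the $v^{-n-d}$-eigenspace and $E^{n+d}Xw=XE^{n+d}w=0$. So $X$ kills $w$, and hence every $E^jw$.

\begin{proposition}\label{prop:nest}
Suppose that \textup{(R3)} also holds, and that each $K_I$ is diagonalizable with eigenvalues in $v^\Z$. Suppose that, for each strict $J$, the space $V$ is a sum of finite-dimensional subspaces stable under $E_I,F_I,K_I$ for all $I\subseteq J$. Then \textup{(R7)} holds.
\end{proposition}

\begin{proof}
The substitution $(E,F,K)\mapsto(-F,-E,K^{-1})$ preserves the hypotheses, so it is enough to treat $G=F$. Let $I\subsetneq J$ and
\[
X=v^{\langle\cf_I,\cf_J\rangle}F_IF_J-v^{\langle\cf_J,\cf_I\rangle}F_JF_I .
\]
Then $K_IXK_I^{-1}=v^{-d}X$ with $d\in\{2,3\}$. By the fact above, applied to $(E_I,F_I,K_I)$, it suffices to show that $[E_I,X]=0$. There are three cases.

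If $J=I\cup B$ with $I\to B$, then $X=F_IF_J-vF_JF_I$. By \eqref{eq:EF}, \eqref{eq:brace} and (R5),
\[
[E_I,X]=F_J\big(\{v^{-1}K_I\}-v\{K_I\}\big)+\big(v^{-1/2}F_BF_I-v^{1/2}F_IF_B\big)K_I=-F_JK_I+F_JK_I=0.
\]

If $J=A\cup I$ with $A\to I$, then $X=vF_IF_J-F_JF_I$, and in the same way
\[
[E_I,X]=F_J\big(v\{v^{-1}K_I\}-\{K_I\}\big)+\big(v^{1/2}F_IF_A-v^{3/2}F_AF_I\big)K_I^{-1}=-vF_JK_I^{-1}+vF_JK_I^{-1}=0.
\]

If $J=A\cup I\cup B$ with $A\to I\to B$, then $X=[F_I,F_J]$. Apply (R5) to $A\cup I\to B$. By \eqref{eq:EF} and (R6) we get $[E_I,F_J]=v^{-1}[F_B,F_A]K_I^{-1}=0$. Since $K_I$ commutes with $F_J$, we conclude that $[E_I,X]=[\{K_I\},F_J]=0$.
\end{proof}

\section{Fock space representation of the circle quantum group}\label{s:circle}

\subsection{The action on $\calF_\K$}

For a pyramid $p$ and a $\K$-interval $I$, put
\[
n_I^>(p)=\sum_{k\ge1}n_{I+k}(p),\qquad n_I^<(p)=\sum_{k\ge1}n_{I-k}(p).
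\]
These sums are finite, since an interval far from $0$ and from the support of $p$ is neither addable nor removable. If $I$ has length at most $1$ and $J=\pi(I)$, put $\overline n_J(p)=\sum_{k\in\Z}n_{I+k}(p)$. Let $\overline p$ be the function on $S^1$ obtained by summing $p$ along the fibres of $\pi$. By \eqref{eq:n},
\begin{equation}\label{eq:nbar}
\overline n_J(p)=\cf_J(0)-(\cf_J,\overline p).
\end{equation}

A \emph{chain} over a strict interval $J$ is a tuple $(I_1,\dots,I_\ell)$ of lifts $I_i=[x_i,y_i[$ of strict intervals such that $\pi(I_1)\to\dots\to\pi(I_\ell)$ and $J=\bigsqcup_i\pi(I_i)$. Thus $x_{i+1}\equiv y_i$, and we call the points $\pi(y_i)$, $i<\ell$, the \emph{breaks}. The chain is \emph{ascending} if $x_{i+1}>y_i$ for all $i<\ell$, and \emph{descending} if $x_{i+1}<y_i$ for all $i<\ell$. These are the conditions $I_1<\dots<I_\ell$ and $I_1>\dots>I_\ell$ of \cite{SS19}.

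\begin{theorem}\label{thm:circle}
The algebra $\bfU_v(\fraksl(S^1_\K))$ acts on $\calF_\K$ by
\begin{align}
E_J\ket p&=-v^{1/2}\sum(1-v^2)^{\ell-1}\,v^{-\sum_in^<_{I_i}(p)}\,(-v)^{-\sum_i\langle\cf_{I_i},p\rangle}\,\ket{p-\textstyle\sum_i\cf_{I_i}},\label{eq:E}\\
F_J\ket p&=v^{1/2}\sum(1-v^2)^{\ell-1}\,v^{\sum_in^>_{I_i}(p)}\,(-v)^{\sum_i\langle\cf_{I_i},p\rangle}\,\ket{p+\textstyle\sum_i\cf_{I_i}},\label{eq:F}\\
K_J\ket p&=v^{\overline n_J(p)}\ket p.\label{eq:K}
\end{align}
The sum in \eqref{eq:E} is over the descending chains over $J$ all of whose members are removable from $p$. The sum in \eqref{eq:F} is over the ascending chains over $J$ all of whose members are addable to $p$.
\end{theorem}

\begin{proof}
We proceed in five steps.

\subsubsection{Well-definedness}\label{ss:well}

The $2\ell$ endpoints of an ascending or descending chain are distinct, so the functions $p\pm\sum_i\cf_{I_i}$ in the formulas are pyramids. Consider a chain that contributes to \eqref{eq:E} or \eqref{eq:F}. In both cases, the smaller of the two points $y_i,x_{i+1}$ is a hole of $m_p$ and the larger is a particle. As $m_0$ is non-increasing, one of them is a discontinuity of $p$. So \emph{every break lies under a discontinuity of $p$}. This leaves finitely many ways to cut $J$, and each piece has finitely many addable or removable lifts. Hence the sums are finite.

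It also follows that, for a periodic subset $\Z\subsetneq\K'\subseteq\K$, the operators attached to intervals of $S^1_{\K'}$ preserve $\calF_{\K'}$ and act on it by the formulas for $\K'$. A relation applied to a basis vector involves finitely many endpoints and discontinuities. We may therefore \emph{assume that $S^1_\K$ is finite}.

\subsubsection{Local operators}

Let $\calM$ be the vector space with basis the Maya diagrams, and embed $\calF_\K$ in $\calM$ by $p\mapsto m_p$. For $x\in\K$, let $\sigma_x^\pm$ send $m$ to $m\pm\delta_x$ if this is a Maya diagram, and to zero otherwise. Define diagonal operators by their eigenvalues on $m$:
\[
N_x=\sum_{k\ge1}m(x+k),\qquad H_x=\sum_{k\ge1}\big(1-m(x-k)\big),\qquad d_x=(-v)^{m(x)-m_0(x)}.
\]
So $N_x$ counts the particles above $x$ in its fibre, and $H_x$ counts the holes below $x$. Put
\begin{align*}
a_x^-&=v^{N_x}\sigma_x^-,& a_x^+&=(-v)^{-m_0(x)}v^{-N_x}\sigma_x^+,\\
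b_x^+&=v^{H_x}\sigma_x^+,& b_x^-&=(-v)^{m_0(x)-1}v^{-H_x}\sigma_x^-.
\end{align*}
Each operator with index $x$ reads and changes $m$ only on the fibre $x+\Z$. Hence \emph{operators attached to different fibres commute}. Within a fibre we have the following rules.

\begin{lemma}\label{lem:exchange}
Let $x\equiv y$. Then
\begin{align}
a_x^-a_y^+-v\,a_y^+a_x^-&=\begin{cases}0&\text{if }x<y,\\ d_x&\text{if }x=y,\\ (1-v^2)\,a_x^-a_y^+&\text{if }x>y,\end{cases}\label{eq:aa}\\
b_x^+b_y^--v\,b_y^-b_x^+&=\begin{cases}0&\text{if }x>y,\\ d_x^{-1}&\text{if }x=y,\\ (1-v^2)\,b_x^+b_y^-&\text{if }x<y,\end{cases}\label{eq:bb}\\
a_x^\epsilon b_y^\eta&=b_y^\eta a_x^\epsilon\qquad\text{for }\epsilon,\eta\in\{+,-\},\text{ unless $x=y$ and $\epsilon\ne\eta$}.\label{eq:ab}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Let $x\ne y$. Then $\sigma_y^\eta$ commutes with $\sigma_x^\epsilon$. If $y>x$, it changes $N_x$ by $\eta$ and fixes $H_x$. If $y<x$, it changes $H_x$ by $-\eta$ and fixes $N_x$. Therefore
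\[
a_x^-a_y^+=v^{\operatorname{sgn}(y-x)}a_y^+a_x^-,\qquad b_x^+b_y^-=v^{\operatorname{sgn}(x-y)}b_y^-b_x^+,
\]
which gives \eqref{eq:aa} and \eqref{eq:bb}. In \eqref{eq:ab}, neither operator affects the exponent of the other if $x>y$. If $x<y$, whichever operator acts second gains the factor $v^{-\epsilon\eta}$.

Let $x=y$. The left side of \eqref{eq:aa} acts on $m$ by $(-v)^{-m_0(x)}\big(1-m(x)-v\,m(x)\big)$, which is the eigenvalue of $d_x$. The left side of \eqref{eq:bb} acts by $(-v)^{m_0(x)-1}\big(m(x)-v(1-m(x))\big)$, which is its inverse. Both sides of \eqref{eq:ab} vanish when $\epsilon=\eta$.
\end{proof}

For a $\K$-interval $I=[x,y[$ of length less than $1$, set
\[
D_I=\prod_{t\in\K,\ x<t<y}d_t,\qquad f_I=a_x^-D_I\,a_y^+,\qquad e_I=b_x^+D_I^{-1}b_y^- .
\]
The factors of $f_I$, and those of $e_I$, belong to distinct fibres. We have $n_I^>=N_x-N_y$ and $n_I^<=H_y-H_x$. Together with \eqref{eq:euler}, this gives
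\[
f_I\ket p=v^{n_I^>(p)}(-v)^{\langle\cf_I,p\rangle}\ket{p+\cf_I},\qquad
e_I\ket p=v^{-n_I^<(p)}(-v)^{-\langle\cf_I,p\rangle}\ket{p-\cf_I}
\]
if $I$ is addable, respectively removable, and zero otherwise. For a chain $C=(I_1,\dots,I_\ell)$, put
\[
f_C=(1-v^2)^{\ell-1}f_{I_\ell}\cdots f_{I_1},\qquad e_C=(1-v^2)^{\ell-1}e_{I_\ell}\cdots e_{I_1}.
\]
Among the points changed by the factors indexed by $I_1,\dots,I_i$, only $y_i$ lies in a fibre read by the next factor. It lies below $x_{i+1}$ in an ascending chain, so it does not affect $N_{x_{i+1}}$. It lies above $x_{i+1}$ in a descending chain, so it does not affect $H_{x_{i+1}}$. Thus every factor may be evaluated at the initial pyramid, and \eqref{eq:E} and \eqref{eq:F} become
\begin{equation}\label{eq:factor}
E_J=-v^{1/2}\sum_{C\text{ descending}}e_C,\qquad F_J=v^{1/2}\sum_{C\text{ ascending}}f_C ,
\end{equation}
where $C$ runs over chains over $J$. Only finitely many terms act nontrivially on a given vector.

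\subsubsection{The join relations}

Relation (R4) is clear from \eqref{eq:nbar}. Let $J\to J'$ with $J\cup J'$ strict, and let $C,C'$ be ascending chains over $J,J'$. Let $y$ be the right endpoint of the last member of $C$, and $x$ the left endpoint of the first member of $C'$. The only fibre used by both $f_C$ and $f_{C'}$ is $x+\Z=y+\Z$, where they have the factors $a_y^+$ and $a_x^-$ respectively. By \eqref{eq:aa},
\[
f_{C'}f_C-vf_Cf_{C'}=\begin{cases}0&\text{if }x<y,\\ f_{C''}&\text{if }x\ge y.\end{cases}
\]
Here $C''$ is $C$ followed by $C'$ if $x>y$. If $x=y$, it is the same chain with the two members meeting at $x$ glued into one.

Every ascending chain over $J\cup J'$ equals $C''$ for exactly one pair $(C,C')$ with $x\ge y$, obtained by cutting it over the common endpoint of $J$ and $J'$. Summing over all pairs gives
\[
F_{J'}F_J-vF_JF_{J'}=v^{1/2}F_{J\cup J'} .
\]
The same argument, with descending chains and \eqref{eq:bb}, gives $E_{J'}E_J-vE_JE_{J'}=-v^{1/2}E_{J\cup J'}$. This proves (R5).

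\subsubsection{The Drinfeld--Jimbo relations}

Each term of $F_J$ adds $\cf_J$ to $\overline p$, and each term of $E_J$ subtracts it. So (R1) follows from \eqref{eq:nbar}.

For (R2), let $\pi(I)$ and $\pi(I')$ be disjoint. The operators $e_I$ and $f_{I'}$ can share a fibre only where one of these intervals ends and the other begins. Their factors in such a fibre are $b^-$ and $a^-$, or $b^+$ and $a^+$, and these commute by \eqref{eq:ab}. So $e_I$ commutes with $f_{I'}$, and (R2) follows from \eqref{eq:factor}.

Call a strict interval \emph{elementary} if its interior contains no point of $S^1_\K$. By Lemma~\ref{lem:join} and induction, it is enough to prove (R3) for elementary $J$. (The proof of that lemma uses only (R1), (R2), (R4) and (R5).) In this case $E_J=-v^{1/2}\sum_Ie_I$ and $F_J=v^{1/2}\sum_If_I$, summed over the lifts $I$ of $J$, and $D_I=1$. By \eqref{eq:ab}, $e_I$ commutes with $f_{I'}$ for distinct lifts $I,I'$. Omitting the argument $p$ from $n_I$, $n_I^>$ and $n_I^<$, the definitions give $[e_I,f_I]\ket p=-v^{-1}n_Iv^{n_I^>-n_I^<}\ket p$. Hence $[E_J,F_J]$ acts on $\ket p$ by the scalar
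\[
\sum_In_I\,v^{n_I^>-n_I^<}=\sum_I\frac{v^{s_I}-v^{s_{I+1}}}{v-v^{-1}},\qquad\text{where } s_I=n_I+n_I^>-n_I^< .
\]
Here we used $n_I\in\{0,\pm1\}$ and $s_{I+1}=-n_I+n_I^>-n_I^<$. The sum telescopes. Since $s_I=\overline n_J(p)$ far to the left and $s_I=-\overline n_J(p)$ far to the right, it equals $\{v^{\overline n_J(p)}\}$. This is (R3).

\subsubsection{The nest relations}

In (R6) the two operators use disjoint sets of fibres, so they commute. For (R7), fix a strict interval $J$ and a point $t\in S^1\setminus J$. For $n\in\N$, the span of the pyramids with $\overline p(t)=n$ is stable under $E_I,F_I,K_I$ for all $I\subseteq J$. For such a pyramid, the set $\{p>0\}$ is empty or is an interval containing $0$ and at most $n$ points over $t$. So the discontinuities of $p$, which determine it, lie in the finite set $\K\cap[-n-1,n+1]$. The span is therefore finite-dimensional, and Proposition~\ref{prop:nest} gives (R7). This completes the proof of Theorem~\ref{thm:circle}.
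\end{proof}

\begin{remark}\label{rem:normalization}
In \cite[Theorem~6.1]{SS19}, the prefactors $-v^{1/2}(1-v^2)^{\ell-1}$ of \eqref{eq:E} and $v^{1/2}(1-v^2)^{\ell-1}$ of \eqref{eq:F} are printed as
\[
v^{(1-\ell)/2}(v-v^{-1})^{\ell-1}\qquad\text{and}\qquad v^{(\ell-1)/2}(v^{-1}-v)^{\ell-1}.
\]
Everything else in the formulas is the same. With the printed values and $J=\pi([0,\frac12[)$, one finds $[E_J,F_J]\ket0=-v^{-1}\ket0$, whereas (R3) requires $\ket0$.

For $\ell=1$ our prefactors are those of the action of the line quantum group in \cite[Theorem~4.6]{SS19}, of which the circle action is meant to be the folding. They determine the operators completely. Indeed, when $S^1_\K$ is finite, an elementary interval carries only chains with $\ell=1$, and (R5) expresses all other operators through the elementary ones.
\end{remark}

\subsection{Irreducibility and non-cyclicity}

We have $E_J\ket0=0$ and $K_J\ket0=v^{\cf_J(0)}\ket0$, so $L=\bfU_v(\fraksl(S^1_\K))\ket0$ is a highest weight module.

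\begin{proposition}\label{prop:vacuum}
The module $L$ is irreducible, and $\ket{\cf_{[0,1[}}\notin L$.
\end{proposition}

\begin{proof}
Let $w\in L$. It is obtained from $\ket0$ by finitely many generators, and we choose a periodic set $\Z\subsetneq\K'\subseteq\K$, with $S^1_{\K'}$ finite, containing their endpoints. By the join relations, these generators are polynomials in the ones attached to elementary intervals of $S^1_{\K'}$. Distinct elementary intervals are disjoint, so (R1)--(R3) allow us to move every $E$ and $K$ to the right. Hence
\begin{equation}\label{eq:neg}
w=u\ket0,\quad\text{with $u$ a polynomial in the $F_J$, for $J$ elementary in $S^1_{\K'}$}.
\end{equation}

\emph{Irreducibility.} Let $\beta$ be the bilinear form on $\calF_{\K'}$ for which the vectors $\ket p$ are orthogonal and
\[
\beta(\ket p,\ket p)=v^{2\kappa(p)},\qquad\kappa(p)=\sum_{x\in\K',\,x<0}p(x).
\]
The form is anisotropic, because a sum of nonzero squares in $\Q(v^{1/2})$ is nonzero. Let $I=[x,y[$ be a lift of an elementary interval $J$, addable to $p$, and put $p'=p+\cf_I$. The coefficient of $\ket{p'}$ in $F_J\ket p$ and that of $\ket p$ in $E_J\ket{p'}$ are
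\[
v^{1/2}(-v)^{-m_0(y)}v^{n_I^>(p)}\qquad\text{and}\qquad v^{-1/2}(-v)^{m_0(y)}v^{-n_I^<(p)}.
\]
Their ratio is $v^{\overline n_J(p)-2m_0(y)}$, and $\kappa(p')=\kappa(p)+m_0(y)$. So the adjoint of $F_J$ is $K_JE_J$.

Now let $w\ne0$. Grade $\calF_{\K'}$ by size, and let $w'$ be the nonzero component of $w$ of largest size $s$. By \eqref{eq:neg}, $w'=u'\ket0$, where $u'$ is a polynomial in the $F_J$ that raises size by $s$. Its adjoint $u'^*$ comes from the quantum group and lowers size by $s$. Thus $u'^*w=u'^*w'=\beta(w',w')\ket0\ne0$, and $w$ generates $L$.

\emph{Non-cyclicity.} Define a linear form $\varphi$ on $\calF_\K$ by $\varphi(\ket p)=1$ if $\overline p$ is the constant function $1$, and $\varphi(\ket p)=0$ otherwise. Then $\varphi(\ket{\cf_{[0,1[}})=1$ and $\varphi(\ket0)=0$. By \eqref{eq:neg}, it suffices to show that $\varphi(F_J\ket p)=0$ for all $J$ and $p$.

This is clear unless $\overline p+\cf_J=1$. In that case $p=\cf_{[x,y[}$ with $x\le0<y<x+1$, and $J=\pi([y,x+1[)$. By \S\ref{ss:well}, only chains with $\ell=1$ contribute. The addable lifts of $J$ are $[y,x+1[$ and $[y-1,x[$. For the first, $n_I^>(p)=\langle\cf_I,p\rangle=0$. For the second, $n_I^>(p)=1$ and $\langle\cf_I,p\rangle=-1$. Therefore
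\[
F_J\ket p=v^{1/2}\big(\ket{\cf_{[x,x+1[}}-\ket{\cf_{[y-1,y[}}\big),
\]
and $\varphi$ vanishes on this vector.
\end{proof}

\section{Fock space representation of the quantum group of the line}\label{s:line}

Let $\K\in\{\Z,\Q,\R\}$. The algebra $\bfU_v(\fraksl(\K))$ is defined by (R1)--(R7), with all generators indexed by $\K$-intervals \cite[Definition~4.2]{SS19}.

\begin{theorem}[{\cite[Theorem~4.6]{SS19}}]\label{thm:line}
For $I=[x,y[$, set $K_I\ket p=v^{n_I(p)}\ket p$ and
\[
E_I\ket p=-v^{1/2}(-v)^{p(y)-p(x)}\ket{p-\cf_I},\qquad
F_I\ket p=v^{1/2}(-v)^{p(x)-p(y)}\ket{p+\cf_I},
\]
where the right side is zero unless $I$ is removable, respectively addable. This makes $\calF_\K$ an irreducible $\bfU_v(\fraksl(\K))$-module with highest weight vector $\ket0$.
\end{theorem}

\begin{proof}
The formulas and the relations are invariant under dilations of $\R$. To check a relation on $\ket p$, we may therefore take $\K=\R$ and assume that all endpoints and discontinuities involved lie in $W=\,]{-\frac12},\frac12[$. No nontrivial integer translate of an interval with endpoints in $W$ is then addable or removable. So in \eqref{eq:E}--\eqref{eq:K} for $J=\pi(I)$, only the chain $(I)$ can contribute, $n_I^>=n_I^<=0$, and $\overline n_J=n_I$. By \eqref{eq:euler}, the operators of Theorem~\ref{thm:circle} reduce to the ones above. Since $\pi$ embeds $W$ in $S^1$, the relations follow from that theorem.

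For irreducibility we argue as in \cite{SS19}. Write $p=\cf_{I_1}+\dots+\cf_{I_s}$ with $I_j=\{p\ge j\}$. All partial sums are pyramids, so $F_{I_s}\cdots F_{I_1}\ket0$ is a nonzero multiple of $\ket p$. Thus $\ket0$ generates $\calF_\K$. The operator $E_{I_1}\cdots E_{I_s}$ sends $\ket p$ to a nonzero multiple of $\ket0$, and it kills every other pyramid of size at most that of $p$. Given a nonzero vector, apply this to a pyramid $p$ of largest size occurring in it. We see that every nonzero submodule contains $\ket0$.
\end{proof}

\begin{thebibliography}{KMPY}

\bibitem[Ab]{Ab} W.~Aboumrad, \emph{Skew Howe duality for $U_q(\mathfrak{gl}_n)$ via quantized Clifford algebras}, arXiv:2208.08979.

\bibitem[Ha]{Ha} T.~Hayashi, \emph{$q$-analogues of Clifford and Weyl algebras---spinor and oscillator representations of quantum enveloping algebras}, Comm. Math. Phys. \textbf{127} (1990), 129--144.

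\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Lectures on quantum groups}, Graduate Studies in Mathematics, vol.~6, Amer. Math. Soc., 1996.

\bibitem[KMPY]{KMPY} M.~Kashiwara, T.~Miwa, J.-U.~H.~Petersen and C.~M.~Yung, \emph{Perfect crystals and $q$-deformed Fock spaces}, Selecta Math. (N.S.) \textbf{2} (1996), 415--499, arXiv:q-alg/9603025.

\bibitem[MM]{MM} K.~Misra and T.~Miwa, \emph{Crystal base for the basic representation of $U_q(\widehat{\mathfrak{sl}}(n))$}, Comm. Math. Phys. \textbf{134} (1990), 79--88.

\bibitem[SS17]{SS17} F.~Sala and O.~Schiffmann, \emph{The circle quantum group and the infinite root stack of a curve}, with an appendix by T.~Kuwagaki, arXiv:1711.07391.

\bibitem[SS19]{SS19} F.~Sala and O.~Schiffmann, \emph{Fock space representation of the circle quantum group}, arXiv:1903.02813. Statement numbers and quoted formulas refer to the arXiv text.

\bibitem[VV]{VV} M.~Varagnolo and E.~Vasserot, \emph{On the decomposition matrices of the quantized Schur algebra}, Duke Math. J. \textbf{100} (1999), 267--297.

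\end{thebibliography}

\end{document}
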